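\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\DBAlg}{S\text{-}\mathbf{DBAlg}}
\newcommand{\Mon}{\Phi_S\text{-}\mathbf{Mon}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\its}{\mathit{int}}
\newcommand{\inj}{\mathit{in}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lift}{{\Uparrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ren}[1]{\langle #1\rangle}
\newcommand{\alert}[1]{\textbf{#1}}

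\title{Substitution for nameless dummies in two inductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirschowitz, Hirschowitz, Lafont, and Maggesi characterise De Bruijn's
representation of syntax, with its substitution, as an initial model.
We reprove this, with or without simple types, by two short structural
inductions. No renaming traversal is defined, and no substitution law
is proved by induction on terms. We also give an elementary proof of
their equivalence between finitary De Bruijn models and intersectional
presheaf models.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the initiality theorem of
Hirschowitz, Hirschowitz, Lafont, and Maggesi~\cite{HHLM}. For any
binding signature, the theorem says that the set $\DB$ of terms in De
Bruijn's notation~\cite{DB} carries exactly one substitution satisfying
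the expected recursive equations, that this substitution is associative
and unital, and that the resulting model is initial.

The difficulty is that the recursive equations are not structural. To
push an assignment under a binder one has to shift it, and shifting is
itself a substitution. The customary remedy, followed in~\cite{HHLM},
is to define renaming first and substitution second. Each later
argument then splits in the same way:
\begin{itemize}
\item associativity becomes four inductions, one for each way of
  composing a renaming or a substitution with another;
\item initiality requires showing that the canonical map to a model
  preserves renaming, and then that it preserves substitution;
\item further inductions give the unit law and uniqueness.
\end{itemize}
We replace all of this by one closure property and one example.

\subsection{Overview}
Call \alert{premodel} a set with variables, operations, and a
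substitution map that satisfies the recursive equations, but is not
assumed associative or unital. Our two inductions prove the following.
\begin{enumerate}[label=(\alph*)]
\item In any premodel, the elements generated from the variables by the
  operations are closed under substitution (Lemma~\ref{lem:closure}).
\item Terms are interpreted injectively in a certain model $E$, whose
  substitution is composition of functions (Lemma~\ref{lem:readback}).
\end{enumerate}
Applied to $E$, fact (a) exhibits $\DB$ as a submodel of $E$. This
provides substitution together with all its laws. Applied to a product
$\DB\times Y$, it says that the graph of the canonical map $\DB\to Y$ is
closed under substitution. This provides initiality and uniqueness
(Theorem~\ref{thm:init}).

The other central result of~\cite{HHLM} compares De Bruijn models with
the presheaf models of Fiore, Plotkin, and Turi~\cite{FPT}. We prove it
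too (Theorem~\ref{thm:equiv}). Here the simplification comes from
observing that the two kinds of model obey the same four equations, one
over the single context $\N$ and the other over finite contexts. To pass
from the first to the second, we sort elements by their supports.

\subsection{Plan of the paper}
In~\S\ref{s:models}, we recall De Bruijn models and introduce
premodels. We prove the initiality theorem in~\S\ref{s:init}, the
comparison theorem in~\S\ref{s:presheaves}, and the simply-typed
initiality theorem in~\S\ref{s:types}. We conclude
in~\S\ref{s:conclusion}. No result of~\cite{HHLM} is used.

\subsection{Related work}
\subsubsection*{Proofs of the substitution laws}
In~\cite{HHLM}, the two-phase proof is carried out in Coq and HOL Light.
Autosubst~\cite{Autosubst} generates the substitution laws in the same
style, and Hirschowitz and Lafont~\cite{HL} treat the two phases as
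successive layers in a general theory of structural definitions.

The duplication can be factored. McBride's kits~\cite{McBride} make
renaming and substitution two instances of one traversal, and Allais et
al.~\cite{ACMM} do likewise for the fusion proofs. The most economical
treatment that we know of is by Altenkirch, Burke, and
Wadler~\cite{ABW}. They index syntax by a sort, variable or term, and
define and reason by lexicographic recursion. In these approaches the
laws are still established one by one on the syntax, with compatibility
lemmas for lifting, and preservation of substitution by the canonical
map is a further task. In ours, the laws are inherited from $E$, and the
lemma that transfers them also gives initiality. The proof of that lemma
uses one claim twice, first for shifts and then in general, which is
reminiscent of kits.

\subsubsection*{Function models}
The ingredients of $E$ are known. Its substitution is that of the clone
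of all maps $A^\N\to A$. Luo~\cite{Luo} studies such clones, observes
for first-order operations that the subalgebra generated by the
projections is a subclone, and states initiality of De Bruijn
$\lambda$-terms among $\lambda$-clones. Taking for $A$ a set of
depth-indexed families of terms is a device from normalisation by
evaluation~\cite{BS,BES}, also used to convert higher-order syntax to De
Bruijn form~\cite{ALY}. Recognising a homomorphism by its graph is
standard in universal algebra and in the theory of logical relations.
Our contribution is to combine these ideas through
Lemma~\ref{lem:closure} into a proof of the initiality theorem. We have
not found this argument in the literature.

\subsubsection*{Comparison with presheaves}
The proof sketched in~\cite[\S4]{HHLM} goes through a Cauchy completion,
$\aleph_1$-accessible endofunctors, and an equivalence which fails to be
monoidal and has to be handled separately on monoids. Ahrens, Lafont,
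and Lamiaux~\cite{ALL} recover the theorem from a general
2-functoriality result for categories of models. Our argument needs none
of this machinery. It follows the older correspondence between locally
finitary clones and finitary algebraic theories, due to
Neumann~\cite{Neumann} and developed by Luo~\cite{Luo}, from whom the
filtration by supports is taken. We add to it the binding operations and
the treatment of the empty context. Gabbay and Hofmann~\cite{GH} give a
related correspondence for renaming alone.

\subsection{General notation}
An ordinal is identified with the set of smaller ones, so that
$m=\{0,\dots,m-1\}$ and $\omega=\N$. Given $a\in A$ and $\rho\in A^\N$,
the sequence $a\cdot\rho$ has head $a$ and tail $\rho$. We abbreviate
$o(x_1,\dots,x_p)$ to $o(x_i)_i$.

\section{De Bruijn models and premodels}\label{s:models}

In this section, we recall the definitions needed to state the
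initiality theorem. We fix a \alert{binding signature} $S$, that is, a
set of operations, each having an \alert{arity} $(n_1,\dots,n_p)\in\N^*$.
Whenever an operation $o$ is under discussion, $(n_1,\dots,n_p)$ denotes
its arity.

\begin{defi}
An \alert{algebra} is a set $X$ with a map $v\colon\N\to X$, whose values
are called \alert{variables}, and a map $o\colon X^p\to X$ for each
operation $o$. Algebra morphisms preserve variables and operations. We
write $\DB$ for the initial algebra, i.e., the set of finite terms, and
$\sem{-}\colon\DB\to X$ for the unique algebra morphism.
\end{defi}

The image of $\sem{-}$ is the least subset of $X$ that contains the
variables and is closed under the operations. We call it the
\alert{generated part} of $X$.

\begin{defi}
Let $X$ be an algebra with a \alert{substitution} map
$X\times X^\N\to X$, written $(x,\sigma)\mapsto x[\sigma]$. For
\alert{assignments} $\sigma,\theta\in X^\N$, we put
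\[
\sigma[\theta](n)=\sigma(n)[\theta],\qquad
\up(n)=v(n+1),\qquad
\lift\sigma=v(0)\cdot\sigma[\up].
\]
We say that $X$ is a \alert{premodel} if it satisfies
\begin{align}
v(n)[\sigma]&=\sigma(n), \tag{V}\label{V}\\
o(x_i)_i[\sigma]&=o\bigl(x_i[\lift^{n_i}\sigma]\bigr)_i, \tag{B}\label{B}
\end{align}
and a \alert{model} if it also satisfies
\begin{align}
x[v]&=x, \tag{U}\label{U}\\
x[\sigma][\theta]&=x[\sigma[\theta]]. \tag{A}\label{A}
\end{align}
A morphism of (pre)models is an algebra morphism $f$ such that
$f(x[\sigma])=f(x)[f\circ\sigma]$.
\end{defi}

Models are the \alert{De Bruijn $S$-algebras} of~\cite{HHLM}, and we keep
the name $\DBAlg$ for their category. Equations \eqref{V}, \eqref{U}, and
\eqref{A} are the De Bruijn monad axioms, and \eqref{B} is the binding
condition.

\begin{rem}\label{rem:sub}
Since $\lift$ is built from $v$ and substitution, the four axioms are
equations between derived operations. Hence a product of premodels, with
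componentwise structure, is a premodel. For the same reason, a subset of
a model that contains the variables and is closed under the operations
and under substitution is a model.
\end{rem}

\section{Initial-algebra semantics}\label{s:init}

In this section, we prove the closure lemma, construct the model $E$, and
deduce the initiality theorem.

\subsection{The closure lemma}

\begin{lem}\label{lem:closure}
Let $G$ be the generated part of a premodel $X$. If $x\in G$ and
$\sigma\in G^\N$, then $x[\sigma]\in G$.
\end{lem}
\begin{proof}
Let $P$ be the set of those $y$ for which
$y,\ y[\up],\ y[\up][\up],\dots$ all lie in $G$. Then $P\subseteq G$, and
$P$ is stable under $y\mapsto y[\up]$. By~\eqref{V}, it contains the
variables. So $P^\N$ is stable under $\lift$. We claim that
\begin{equation}\label{eq:claim}
x[\sigma]\in G\qquad\text{for all $x\in G$ and $\sigma\in P^\N$.}
\end{equation}
This follows by induction on $x$:
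\begin{itemize}
\item $v(n)[\sigma]=\sigma(n)$ lies in $P\subseteq G$;
\item $o(x_i)_i[\sigma]=o(x_i[\lift^{n_i}\sigma])_i$ lies in $G$ by the
  induction hypothesis, as $\lift^{n_i}\sigma\in P^\N$.
\end{itemize}
Taking $\sigma=\up$ in~\eqref{eq:claim} shows that $G$ is stable under
$y\mapsto y[\up]$. Hence $P=G$, and \eqref{eq:claim} is the lemma.
\end{proof}

\begin{cor}\label{cor:graph}
Any premodel structure on the algebra $\DB$ is initial among premodels.
\end{cor}
\begin{proof}
Let $Y$ be a premodel and $f\colon\DB\to Y$ the unique algebra morphism.
The generated part of the premodel $\DB\times Y$ is the graph of $f$. By
Lemma~\ref{lem:closure}, this graph contains
\[
(x,f(x))\bigl[n\mapsto(\sigma(n),f(\sigma(n)))\bigr]
=\bigl(x[\sigma],\,f(x)[f\circ\sigma]\bigr)
\]
for all $x\in\DB$ and $\sigma\in\DB^\N$. So $f$ preserves substitution.
\end{proof}

\subsection{A faithful model}
We now build a model from the algebra $\DB$ alone. The idea is to treat a
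value as something that can be printed as a term at any binder depth
$d\in\Z$. Passing under a binder then increments $d$, and the values
need not be shifted.

\begin{defi}
Let $A=\DB^\Z$, and define $a_k\in A$, for $k\in\Z$, by
$a_k(d)=v(|d-k|)$. Let $W=A^\N\times\Z$, and define $t\colon W\to W$ by
\[
t(\rho,d)=(a_{d+1}\cdot\rho,\;d+1).
\]
Let $E$ be the set of maps $W\to\DB$. For $\sigma\in E^\N$ and
$\rho\in A^\N$, define $\rho^\sigma\in A^\N$ by
$\rho^\sigma(n)(d)=\sigma(n)(\rho,d)$, and let
$\sigma_*\colon W\to W$ send $(\rho,d)$ to $(\rho^\sigma,d)$. We equip
$E$ with
\[
v(n)(\rho,d)=\rho(n)(d),\qquad
o(\varphi_i)_i(w)=o\bigl(\varphi_i(t^{n_i}w)\bigr)_i,\qquad
\varphi[\sigma]=\varphi\circ\sigma_*.
\]
\end{defi}

Thus $a_k$ is the variable bound on reaching depth $k$, and $t$ enters
one binder.

\begin{lem}\label{lem:model}
$E$ is a model.
\end{lem}
\begin{proof}
Unfolding the definitions gives
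\[
\rho^\sigma(n)(d)=\sigma(n)(\rho,d),\qquad
\rho^v=\rho,\qquad
\rho^{\sigma[\theta]}=(\rho^\theta)^\sigma,
\]
which yield \eqref{V}, \eqref{U}, and \eqref{A}, respectively. For any
$a\in A$ we have $(a\cdot\rho)^{\up}=\rho$, and therefore
\[
(a\cdot\rho)^{\lift\sigma}
=a\cdot(a\cdot\rho)^{\sigma[\up]}
=a\cdot\rho^\sigma.
\]
It follows that $(\lift\sigma)_*\circ t=t\circ\sigma_*$, and by iteration
that $(\lift^n\sigma)_*\circ t^n=t^n\circ\sigma_*$. This gives~\eqref{B}:
\[
o(\varphi_i)_i(\sigma_*w)
=o\bigl(\varphi_i(t^{n_i}\sigma_*w)\bigr)_i
=o\bigl(\varphi_i[\lift^{n_i}\sigma](t^{n_i}w)\bigr)_i
=o\bigl(\varphi_i[\lift^{n_i}\sigma]\bigr)_i(w).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:readback}
The map $\sem{-}\colon\DB\to E$ is injective.
\end{lem}
\begin{proof}
Let $\rho_d(n)=a_{d-n}$ and $w_d=(\rho_d,d)$, so that $t(w_d)=w_{d+1}$.
We show that $\sem{x}(w_d)=x$ for all $d$, by induction on $x$:
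\[
\sem{v(n)}(w_d)=a_{d-n}(d)=v(n),\qquad
\sem{o(x_i)_i}(w_d)=o\bigl(\sem{x_i}(w_{d+n_i})\bigr)_i=o(x_i)_i.\qedhere
\]
\end{proof}

\subsection{The initiality theorem}

\begin{thm}[{\cite[\S\S2--3]{HHLM}}]\label{thm:init}
For any binding signature $S$:
\begin{enumerate}[label=(\roman*)]
\item exactly one substitution map on $\DB$ satisfies \eqref{V}
  and~\eqref{B};
\item this map makes $\DB$ a model;
\item this model is initial in $\DBAlg$, and even among premodels.
\end{enumerate}
\end{thm}
\begin{proof}
The generated part of $E$ is a model, by Lemmas~\ref{lem:closure}
and~\ref{lem:model} and Remark~\ref{rem:sub}. As an algebra it is
isomorphic to $\DB$, by Lemma~\ref{lem:readback}. This proves existence
in~(i), and~(ii). Corollary~\ref{cor:graph} gives~(iii). It also shows
that the identity of $\DB$ is a morphism between any two premodel
structures, which are therefore equal.
\end{proof}

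\begin{exa}
The proof computes substitution as
$x[\sigma]=\sem{x}(\rho,0)$, where $\rho(n)(d)=\sem{\sigma(n)}(\rho_0,d)$.
In $\lambda$-calculus, writing $n$ for $v(n)$, take $x=\lambda(0\;1)$ and
$\sigma(0)=5$. Then $\rho(0)=a_{-5}$, and
\[
x[\sigma]=\lambda\bigl(a_1(1)\;a_{-5}(1)\bigr)=\lambda(0\;6).
\]
The index $5$ has become $6$ because it was printed at depth $1$.
\end{exa}

\section{Comparison with presheaf-based models}\label{s:presheaves}

In this section, we recall the presheaf models of $S$ and write them in
the notation of~\S\ref{s:models}. We then study supports and prove the
comparison theorem.

\subsection{Presheaf models as clones}
Let $\F$ be the category of finite ordinals and all maps. We use two
classical facts.
\begin{itemize}
\item Restriction to $\F$ is an equivalence from finitary endofunctors of
  $\Set$ to $[\F,\Set]$~\cite[\S2.C]{AR}. It carries composition to the
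  substitution tensor of~\cite{FPT}.
\item Restricting the unit and Kleisli extension to finite ordinals is an
  equivalence from finitary monads to abstract
  clones~\cite[\S3]{FPT}. Abstract clones are the case of
  Definition~\ref{def:clone} below with $K=\N$ and no operations.
\end{itemize}
The category $\Mon$ of presheaf models is defined in~\cite[\S4.1]{HHLM}
through the first equivalence. Spelled out, an object is a finitary monad
$(T,\eta,\mu)$ with natural maps $o_I\colon\prod_iT(I+n_i)\to T(I)$, one
for each operation, such that
\begin{equation}\label{eq:pentagon}
\mu\circ o_{TI}=o_I\circ\textstyle\prod_i
\bigl(\mu\circ T[T\inj_1,\eta\circ\inj_2]\bigr).
\end{equation}
Morphisms are monad morphisms commuting with the operations.

\begin{defi}\label{def:clone}
Let $K$ be a set of ordinals $\le\omega$, closed under $m\mapsto1+m$. An
\alert{$S$-clone on $K$} consists of sets $C_m$ and maps
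\[
v\colon m\to C_m,\qquad
-[-]\colon C_m\times(C_k)^m\to C_k,\qquad
o\colon\textstyle\prod_iC_{n_i+m}\to C_m,
\]
for $m,k\in K$, satisfying \eqref{V}, \eqref{B}, \eqref{U},
and~\eqref{A}. Here $\up\colon k\to C_{1+k}$ and, for
$\sigma\colon m\to C_k$, the map $\lift\sigma\colon1+m\to C_{1+k}$ are
given by the same formulas as before. A morphism is a family of maps
preserving this structure.
\end{defi}

As $1+\omega=\omega$, an $S$-clone on $\{\omega\}$ is just a model. In any
$S$-clone, we write $x\ren f=x[v\circ f]$ for $x\in C_m$ and
$f\colon m\to k$. By \eqref{A} and~\eqref{V},
\begin{equation}\label{eq:ren}
x\ren f[\sigma]=x[\sigma\circ f].
\end{equation}
With~\eqref{U}, this makes $m\mapsto C_m$ a functor. By a
\alert{finite-context clone} we mean an $S$-clone on the set of finite
ordinals.

\begin{lem}\label{lem:dictionary}
Restriction is an equivalence from $\Mon$ to finite-context clones, which
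preserves the underlying functor $\F\to\Set$. Moreover, for $T\in\Mon$,
the sets $T(m)$ with $m\le\omega$ form an $S$-clone.
\end{lem}
\begin{proof}
For $\sigma\colon I\to TJ$, put $x[\sigma]=\mu(T\sigma(x))$ and
$\sigma^{+n}=[T\inj_1\circ\sigma,\eta\circ\inj_2]\colon I+n\to T(J+n)$.
Naturality of $o$ and~\eqref{eq:pentagon} together amount to
\begin{equation}\label{eq:kleisli}
o_I(x_i)_i[\sigma]=o_J\bigl(x_i[\sigma^{+n_i}]\bigr)_i
\qquad\text{for all }\sigma\colon I\to TJ.
\end{equation}
Indeed, they are the cases $\sigma=\eta\circ f$ and
$\sigma=\mathrm{id}_{TJ}$, and the general case is their composite. For
$m\le\omega$, identify the coproduct of $m$ and $1$ with the ordinal
$1+m$, by sending the new point to $0$ and $j$ to $j+1$, and iterate.
Then $\sigma^{+n}$ becomes $\lift^n\sigma$, and \eqref{eq:kleisli}
becomes~\eqref{B}. The other three axioms are the monad laws. This proves
the second statement.

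For the first, we know that the monad is determined by its abstract
clone. The source and target of $o$ are finitary functors, so a natural
family $o_I$ on finite ordinals extends uniquely to all sets, and
commutation with a monad morphism can be tested on finite ordinals. Finally,
in any instance of~\eqref{eq:kleisli}, the $x_i$ come from some finite
$I_0\subseteq I$, and $\sigma|_{I_0}$ factors through $TJ_0$ for some
finite $J_0\subseteq J$. So, by naturality, \eqref{eq:kleisli} follows
from its finite instances.
\end{proof}

\begin{defi}\hfill
\begin{itemize}
\item A presheaf model, or a finite-context clone, is
  \alert{intersectional} if its underlying functor $\F\to\Set$ preserves
  pullbacks of pairs of injections.
\item A model $X$ is \alert{finitary} if for each $x\in X$ there is
  $m\in\N$ such that $x\ren f=x$ for all $f\colon\N\to\N$ fixing $m$
  pointwise.
\end{itemize}
We write $\Mon_{\its}$ and $\DBAlg_{\fin}$ for the corresponding full
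subcategories.
\end{defi}

\subsection{Supports}
For a model $X$ and $I\subseteq\N$, let $X_I$ be the set of those
$x\in X$ such that $x[\sigma]$ depends only on $\sigma|_I$. Clearly $X_I$
grows with $I$.

\begin{lem}\label{lem:support}
Let $I,J\subseteq\N$ and $m\in\N$.
\begin{enumerate}[label=(\alph*)]
\item $X_I\cap X_J=X_{I\cap J}$.
\item $x\in X_m$ iff $x\ren f=x$ for all $f\colon\N\to\N$ fixing $m$
  pointwise.
\item If $n\in J$, then $v(n)\in X_J$. If $x\in X_I$ and
  $\sigma(I)\subseteq X_J$, then $x[\sigma]\in X_J$.
\item If $x_i\in X_{n_i+m}$ for all $i$, then $o(x_i)_i\in X_m$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\sigma$ and $\theta$ agree on $I\cap J$, some assignment $\xi$
agrees with $\sigma$ on $I$ and with $\theta$ on $J$. For
$x\in X_I\cap X_J$, we get $x[\sigma]=x[\xi]=x[\theta]$.

(b) If $x\in X_m$, then $x[v\circ f]=x[v]=x$. Conversely, $x\ren f=x$
implies $x\in X_{f(\N)}$ by~\eqref{eq:ren}. If $m>0$, choose $f$ with
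image $m$. If $m=0$, choose two distinct constant maps and apply~(a).

(c) This is immediate from \eqref{V} and~\eqref{A}.

(d) Use~\eqref{B}: the restriction of $\lift^{n}\sigma$ to $n+m$ depends
only on $\sigma|_m$.
\end{proof}

\begin{defi}
The finite-context clone $RX$ consists of the sets $X_m$, with the
variables and operations of $X$. For $x\in X_m$ and
$\sigma\colon m\to X_k$, we put $x[\sigma]=x[\bar\sigma]$, where
$\bar\sigma\colon\N\to X$ is any extension of $\sigma$.
\end{defi}

This is well defined by (c) and~(d). The axioms are inherited from $X$,
because $\lift\bar\sigma$ extends $\lift\sigma$ and
$\bar\sigma[\bar\theta]$ extends $\sigma[\theta]$. By~(b), a morphism
$X\to Y$ sends $X_m$ into $Y_m$, so $R$ is a functor. Also by~(b), $X$ is
finitary iff $X=\bigcup_mX_m$.

\subsection{The equivalence}

\begin{thm}[{\cite[\S4]{HHLM}}]\label{thm:equiv}
For any binding signature $S$, the categories $\DBAlg_{\fin}$ and
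$\Mon_{\its}$ are equivalent.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:dictionary}, it suffices to show that $R$ is an
equivalence from finitary models to intersectional finite-context clones.

\smallskip\noindent\emph{$RX$ is intersectional.}
Let $j\colon m\to k$ be an injection with image $I$, and extend it to a
permutation $\pi$ of $\N$. By Lemma~\ref{lem:support}(c), the maps
$\ren\pi$ and $\ren{\pi^{-1}}$ restrict to inverse bijections between
$X_m$ and $X_I$. So $\ren j\colon X_m\to X_k$ is injective with image
$X_I$, and Lemma~\ref{lem:support}(a) says that intersections are
preserved.

\smallskip\noindent\emph{$R$ is fully faithful on finitary models.}
A morphism $(g_m)\colon RX\to RY$ commutes with the inclusions
$X_m\subseteq X_k$, since these are of the form $\ren f$. It therefore
glues to a unique map $g\colon X\to Y$. This map preserves variables and
operations, because any finitely many elements lie in a common $X_m$.
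Given $x$ and $\sigma$, choose $m$ with $x\in X_m$, and then $k$ with
$\sigma(m)\subseteq X_k$. We get
\[
g(x[\sigma])=g_k(x[\sigma|_m])=g_m(x)[g_k\circ\sigma|_m]=g(x)[g\circ\sigma].
\]

\smallskip\noindent\emph{$R$ is essentially surjective.}
Let $T\in\Mon_{\its}$. By Lemma~\ref{lem:dictionary}, $X=T(\N)$ is a
model. Let $\iota_m\colon T(m)\to X$ be induced by the inclusion
$m\subseteq\N$. By~\eqref{eq:ren},
\begin{equation}\label{eq:iota}
\iota_m(y)[\sigma]=y[\sigma|_m],
\end{equation}
so $\iota_m$ lands in $X_m$. As $T$ is finitary, the images of the
$\iota_m$ cover $X$, which is thus finitary. The $\iota_m$ form a morphism
to $RX$. They preserve variables by~\eqref{V}, substitution by \eqref{A}
and~\eqref{eq:iota}, and operations by~\eqref{B}, since
$\lift^n(v|_m)=v|_{n+m}$. It remains to see that each
$\iota_m\colon T(m)\to X_m$ is bijective.
\begin{itemize}
\item If $m>0$, choose a retraction $r\colon\N\to m$. Then
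  $x\mapsto x\ren r$ is an inverse: $\iota_m(y)\ren r=y$
  by~\eqref{eq:iota}, and $\iota_m(x\ren r)=x$ for $x\in X_m$ by
  Lemma~\ref{lem:support}(b).
\item For $m=0$, the two maps $1\rightrightarrows2$ have empty
  intersection. Both $T$ and $RX$ preserve it, so $T(0)$ and $X_0$ are
  the pullbacks of $T(1)\to T(2)\leftarrow T(1)$ and
  $X_1\to X_2\leftarrow X_1$, respectively. As $\iota_1$ and $\iota_2$
  are bijective, so is $\iota_0$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
The last step uses only one empty intersection of $T$, while $RX$
preserves all intersections. So the proof also covers the alternative
definition in~\cite{HHLM}, which asks only that empty intersections be
preserved.
\end{rem}

\section{Adding simple types}\label{s:types}

In this section, we carry~\S\ref{s:init} over to an arbitrary set $\T$ of
types. The only change is that there is one shift, and one depth counter,
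for each type.

\subsection{Typed models}
Carriers are now families $X=(X(\tau))_{\tau\in\T}$. An assignment is a
family of maps $\sigma_\tau\colon\N\to X(\tau)$, and so is $v$. Each
operation has an arity
$(((\gamma_1,\tau_1),\dots,(\gamma_p,\tau_p)),\tau)$ with
$\gamma_i\in\T^*$, and is interpreted as a map
$\prod_iX(\tau_i)\to X(\tau)$. Substitution preserves types.

Write $a\cdot_\tau\rho$ for the result of prepending $a$ to the component
$\rho_\tau$, the other components being unchanged. The assignment
$\up^\tau$ is $n\mapsto v_\tau(n+1)$ at type $\tau$, and agrees with $v$
at the other types. We put
\[
\lift^\tau\sigma=v_\tau(0)\cdot_\tau\sigma[\up^\tau],\qquad
\lift^{\varepsilon}\sigma=\sigma,\qquad
\lift^{\gamma,\tau}\sigma=\lift^\tau(\lift^\gamma\sigma),
\]
where $\varepsilon$ is the empty list. Algebras, $\DB$, premodels, and
models are defined as in~\S\ref{s:models}, with $\lift^{\gamma_i}$ in
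place of $\lift^{n_i}$ in~\eqref{B}.

\subsection{Typed initiality}

\begin{thm}[{\cite[\S7]{HHLM}}]
Theorem~\ref{thm:init} holds for every simply-typed binding signature.
\end{thm}
\begin{proof}
It suffices to adapt the three lemmas of~\S\ref{s:init}, since
Corollary~\ref{cor:graph} and Theorem~\ref{thm:init} are deduced from
them as before.

For Lemma~\ref{lem:closure}, let $P$ consist of the elements that stay in
$G$ under every finite sequence of maps $y\mapsto y[\up^\tau]$. It
contains the variables and is stable under these maps, so $P$-valued
assignments are stable under each $\lift^\gamma$. The same induction
gives~\eqref{eq:claim}. Applying it to each $\up^\tau$ gives $P=G$.

For Lemma~\ref{lem:model}, let depths range over $D=\Z^\T$, and let
$e_\tau\in D$ be the indicator function of $\tau$. Put
\[
A(\tau)=\DB(\tau)^D,\qquad
W=\Bigl(\prod_\tau A(\tau)^\N\Bigr)\times D,\qquad
E(\tau)=\DB(\tau)^W.
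\]
Variables, $\rho^\sigma$, $\sigma_*$, and substitution are defined as
before at each type, and satisfy \eqref{V}, \eqref{U}, and~\eqref{A} for
the same reasons. Let
\[
a_{\tau,k}(d)=v_\tau(|d(\tau)-k|),\qquad
t_\tau(\rho,d)=(a_{\tau,d(\tau)+1}\cdot_\tau\rho,\;d+e_\tau).
\]
Let $t_\varepsilon=\mathrm{id}$ and
$t_{\gamma,\tau}=t_\tau\circ t_\gamma$, and define
$o(\varphi_i)_i(w)=o(\varphi_i(t_{\gamma_i}w))_i$. From
$(a\cdot_\tau\rho)^{\up^\tau}=\rho$ we get
$(a\cdot_\tau\rho)^{\lift^\tau\sigma}=a\cdot_\tau\rho^\sigma$. Hence
$(\lift^\gamma\sigma)_*\circ t_\gamma=t_\gamma\circ\sigma_*$, and
\eqref{B} follows.

For Lemma~\ref{lem:readback}, let $(\rho_d)_\tau(n)=a_{\tau,d(\tau)-n}$
and $w_d=(\rho_d,d)$. Then $t_\tau(w_d)=w_{d+e_\tau}$ and
$v_\tau(n)(w_d)=v_\tau(n)$, so the same induction gives
$\sem{x}(w_d)=x$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

We have derived existence, uniqueness, the monad laws, and initiality of
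De Bruijn substitution from a single closure lemma and a single faithful
model, in both the untyped and the simply-typed setting. We have also
reduced the comparison with presheaf models to elementary properties of
supports. We have not revisited the treatment of equations
in~\cite[\S8]{HHLM}, which does not depend on how substitution on $\DB$ is
constructed. The proofs given here have not been mechanised.

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally Presentable and Accessible Categories}.
Cambridge University Press, 1994.

\bibitem{ALL}
B.~Ahrens, A.~Lafont, and T.~Lamiaux.
2-functoriality of initial semantics, and applications.
arXiv:2503.10863, 2025.

\bibitem{ACMM}
G.~Allais, J.~Chapman, C.~McBride, and J.~McKinna.
Type-and-scope safe programs and their proofs.
In \emph{Proc.\ CPP}, 2017.

\bibitem{ABW}
T.~Altenkirch, N.~Burke, and P.~Wadler.
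Substitution without copy and paste.
In \emph{Proc.\ LFMTP}, 2025. arXiv:2510.12304.

\bibitem{ALY}
R.~Atkey, S.~Lindley, and J.~Yallop.
Unembedding domain-specific languages.
In \emph{Proc.\ Haskell Symposium}, 2009.

\bibitem{BES}
U.~Berger, M.~Eberl, and H.~Schwichtenberg.
Normalization by evaluation.
In \emph{Prospects for Hardware Foundations}, LNCS 1546, 1998.

\bibitem{BS}
U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{Proc.\ LICS}, 1991.

\bibitem{DB}
N.~G. de~Bruijn.
Lambda calculus notation with nameless dummies, a tool for automatic
formula manipulation, with application to the Church--Rosser theorem.
\emph{Indagationes Mathematicae}, 34:381--392, 1972.

\bibitem{FPT}
M.~Fiore, G.~Plotkin, and D.~Turi.
Abstract syntax and variable binding.
In \emph{Proc.\ LICS}, 1999.

\bibitem{GH}
M.~J. Gabbay and M.~Hofmann.
Nominal renaming sets.
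In \emph{Proc.\ LPAR}, 2008.

\bibitem{HHLM}
A.~Hirschowitz, T.~Hirschowitz, A.~Lafont, and M.~Maggesi.
Variable binding and substitution for (nameless) dummies.
\emph{Logical Methods in Computer Science}, 20(1):18, 2024.
arXiv:2209.02614.

\bibitem{HL}
T.~Hirschowitz and A.~Lafont.
A unified treatment of structural definitions on syntax for
capture-avoiding substitution, context application, named substitution,
partial differentiation, and so on.
arXiv:2204.03870, 2022.

\bibitem{Luo}
Z.~Luo.
Clone theory: its syntax and semantics, applications to universal
algebra, lambda calculus and algebraic logic.
arXiv:0810.3162, 2008.

\bibitem{McBride}
C.~McBride.
Type-preserving renaming and substitution.
Unpublished manuscript.

\bibitem{Neumann}
W.~D. Neumann.
Representing varieties of algebras by algebras.
\emph{Journal of the Australian Mathematical Society}, 11:1--8, 1970.

\bibitem{Autosubst}
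S.~Sch\"afer, T.~Tebbi, and G.~Smolka.
Autosubst: reasoning with de Bruijn terms and parallel substitutions.
In \emph{Proc.\ ITP}, 2015.

\end{thebibliography}

\end{document}
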